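\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title[Multiplicity and degree in trivial families]
{Multiplicity and degree in topologically and bi-Lipschitz trivial families of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider holomorphic families of hypersurfaces of any dimension, with singular loci of any dimension. A topologically trivial family of germs is shown to be equimultiple if the Milnor fibre of the initial form of its general member has nonzero homology in the top degree. The same holds for the degree in a family of polynomials which is trivial at infinity. For bi-Lipschitz trivial families it is enough to check the hypothesis on each irreducible component of the tangent cone, in the variables on which that component depends. This comes from a rigidity theorem: an algebraic hypersurface which is the image of such a cone under a bi-Lipschitz homeomorphism of $\C^n$ is itself a cone.
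\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the behaviour of multiplicity and degree in families of complex hypersurfaces whose singularities need not be isolated.

Zariski \cite{Zariski} asked whether the multiplicity of a hypersurface germ is determined by its embedded topological type. Counterexamples have recently been announced \cite{OpenAI}. Fern\'andez de Bobadilla, Fernandes and Sampaio \cite{BFS} asked the question for the outer Lipschitz geometry of arbitrary complex sets. They showed that it is equivalent to the same question for the degree at infinity, and answered it positively for curves and surfaces. From dimension three on the answer is negative \cite{BFSV}. For hypersurfaces and bi-Lipschitz homeomorphisms of the ambient space the question is known as the metric Zariski conjecture; Sampaio \cite{Sampaio26} has proved it in $\C^n$ for $n\le 4$.

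We are interested in the version of this conjecture for families. It also has a local and a global form (triviality is defined in Section~\ref{sec:trivial}).

\medskip
\noindent{\bf Problem \~B($n$).} Let $(f_t)$ be a bi-Lipschitz trivial family of germs on $(\C^n,0)$. Is $\ord f_t$ constant near $t=0$?

\smallskip
\noindent{\bf Problem B($n$).} Let $C\subset\C^n$ be a homogeneous hypersurface, and let $\Phi$ be a bi-Lipschitz homeomorphism of $\C^n$ with $\Phi(0)=0$. If $\Phi(C)$ is an algebraic hypersurface, is it homogeneous?
\medskip

For isolated singularities, topological triviality already implies equimultiplicity, by the theorem of Fern\'andez de Bobadilla and Pe{\l}ka \cite{BP}. Their result extends to families with constant L\^e numbers and to aligned singularities \cite{BP,Massey}; an earlier result for line singularities is due to Eyral \cite{Eyral}. For arbitrary singularities, Comte's theorem \cite{Comte} applies if the Lipschitz constants are close to $1$. A'Campo's formula \cite{ACampo} applies if the Milnor fibre of the tangent cone, or of each of its components in the Lipschitz case \cite{FS16}, has nonzero Euler characteristic. The method of \cite{Sampaio26} treats components whose singular locus has dimension at most two. The difficulty therefore lies with cones that have large singular locus and vanishing Euler characteristic.

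Our results replace the Euler characteristic by the top Betti number. Call a homogeneous polynomial $P$ in $r$ variables \emph{full} if $H_{r-1}(P^{-1}(1);\C)\neq0$. We prove the following, for every $n$.
\begin{itemize}
\item A topologically trivial family of germs is equimultiple if the initial form of its general member is full. A family of polynomials which is topologically trivial at infinity has constant degree if the leading form of its general member is full (Theorem~\ref{thm:top}).
\item Problem B($n$) has a positive answer if the equation of $C$ is full in the variables on which it depends. Moreover, $\Phi$ maps the space of vertices of $C$ onto that of $\Phi(C)$ (Theorem~\ref{thm:cone}).
\item The two problems are equivalent (Theorem~\ref{thm:equiv}). Problem \~B($n$) has a positive answer if each irreducible component of the tangent cone of $V(f_0)$ is as in the previous item (Theorem~\ref{thm:family}). The Lipschitz constant is arbitrary, and the trivialization need not be continuous in $t$.
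\end{itemize}
Generic determinants and sums of monomials in separate variables give full forms with vanishing Euler characteristic and singular loci of arbitrarily large dimension (Example~\ref{ex:full}). Not every cone is covered, so Problems \~B($n$) and B($n$) are not solved here in general. Nor do we prove the metric Zariski conjecture for two germs that are not joined by a family.

The idea is the following. A homology class of top degree in the complement of a cone is detected by the period of a homogeneous form. The period does not change when the cycle is deformed. Triviality allows us to move the cycle to the special fibre, or from small to large scales, and a jump of the multiplicity then forces the period to vanish. Comparing orders of periods in a family goes back to Malgrange \cite{Malgrange} and Varchenko \cite{Varchenko}. The passage to rescaled limits of Lipschitz maps is taken from \cite{Sampaio16,BFS}.

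Section~\ref{sec:prelim} contains the definitions and some lemmas. The theorems are proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Multiplicity, degree and rescaled limits}

We write $V(f)$ for the zero set of $f$, $\ord f$ for its order at $0$, and $\ini(f)$ for its initial form. If $f$ is reduced, $\ord f$ is the multiplicity of $V(f)$ at $0$. The leading form of a polynomial $f$ is denoted by $f^*$. The tangent cones of $V(f)$ at $0$ and at infinity are $V(\ini(f))$ and $V(f^*)$. Unless we say otherwise, homology has complex coefficients.

\begin{lemma}\label{lem:dist}
If $f$ is a polynomial of degree $d\ge1$, there is $c>0$ such that $|f(z)|\ge c\,\operatorname{dist}(z,V(f))^d$ for all $z\in\C^n$.
\end{lemma}

\begin{proof}
Take a unit vector $v$ with $f^*(v)\ne0$. The polynomial $u\mapsto f(z+uv)$ has degree $d$ and leading coefficient $f^*(v)$. Each of its roots has modulus at least $\operatorname{dist}(z,V(f))$.
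\end{proof}

\begin{lemma}\label{lem:limit}
Let $B_\nu\subset\C^n$ be balls centred at $0$ whose radii tend to infinity, and let $\varphi_\nu\colon B_\nu\to\C^n$ be $L$-bi-Lipschitz embeddings fixing $0$. Let $f_\nu$ and $g_\nu$ be holomorphic on $B_\nu$ and $\varphi_\nu(B_\nu)$ respectively, with $\varphi_\nu(V(f_\nu))=V(g_\nu)$. Assume that they converge locally uniformly to nonzero polynomials $f$ and $g$. Then a subsequence of $(\varphi_\nu)$ converges locally uniformly to an $L$-bi-Lipschitz homeomorphism $\Phi$ of $\C^n$ with $\Phi(0)=0$ and $\Phi(V(f))=V(g)$.
\end{lemma}

\begin{proof}
By invariance of domain, $\varphi_\nu(B_\nu)$ contains the ball $L^{-1}B_\nu$. By the Arzel\`a--Ascoli theorem, along a subsequence $\varphi_\nu$ and $\varphi_\nu^{-1}$ converge to mutually inverse $L$-Lipschitz maps. By Hurwitz's theorem, $V(f)$ is the set of limits of sequences $z_\nu\in V(f_\nu)$, and likewise for $g$. Hence $\Phi(V(f))=V(g)$.
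\end{proof}

We shall use two known facts about Lipschitz regularity.

\begin{proposition}\label{prop:known}
\begin{enumerate}
\item {\rm(\cite{Sampaio16})} An outer bi-Lipschitz homeomorphism between complex algebraic sets preserves regular points. Hence it maps irreducible components onto irreducible components.
\item {\rm(\cite{FS20})} A complex algebraic subset of $\C^n$ which is outer bi-Lipschitz homeomorphic to $\C^k$ is an affine subspace.
\end{enumerate}
\end{proposition}

\subsection{Trivial families}\label{sec:trivial}

Let $D\subset\C$ be a disc centred at $0$, and let $\Omega\subset\C^n$ be a ball centred at $0$. A \emph{family of germs} is a holomorphic function $f(z,t)=f_t(z)$ on $\Omega\times D$ with $f_t(0)=0$ and $f_t\not\equiv0$ for all $t$. A \emph{family of polynomials} is an element of $\mathcal O(D)[z_1,\dots,z_n]$ with $f_t\not\equiv 0$ for all $t$.

\begin{definition}
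Let $(f_t)$ be a family of germs. Suppose that there are a ball $B\subset\Omega$ centred at $0$ and injective continuous maps $\varphi_t\colon B\to\Omega$, $t\in D$, with $\varphi_t(0)=0$ and
\begin{equation}\label{eq:triv}
\varphi_t^{-1}(V(f_t))=V(f_0)\cap B.
\end{equation}
The family is \textbf{topologically trivial} if $(z,t)\mapsto\varphi_t(z)$ can be chosen continuous. It is \textbf{bi-Lipschitz trivial} if all the $\varphi_t$ can be chosen $L$-bi-Lipschitz for one constant $L$.

A family of polynomials is \textbf{topologically trivial at infinity} if \eqref{eq:triv} holds with $B$ the complement of a closed ball, for injective maps $\varphi_t\colon B\to\C^n$ which are jointly continuous in $(z,t)$ and whose images have bounded complement.
\end{definition}

\subsection{Full cones}

Let $\mathbf f=(f_1,\dots,f_l)$ be a tuple of holomorphic functions on an open subset of an affine space, and let $M\ge1$ be an integer. Put
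$$U_M(\mathbf f)=\{(z,w): w\in(\C^*)^l,\ w_i^M=f_i(z)\text{ for all } i\}.$$
The projection $\pi(z,w)=z$ makes this an unramified covering of the complement of $V(f_1\cdots f_l)$. For $j\in\Z^l$ we write $w^{-j}=\prod w_i^{-j_i}$.

\begin{definition}
A tuple $\mathbf P$ of nonconstant homogeneous polynomials on $\C^r$ is \textbf{full} if $H_r(U_M(\mathbf P))\neq0$ for some $M$. A homogeneous hypersurface $C\subset\C^n$ is \textbf{essentially full} if, in suitable linear coordinates,
$$C=V(P_1\cdots P_l)\times\C^k\subset\C^r\times\C^k,$$
where the $P_i$ are irreducible, pairwise non-proportional, and form a full tuple on $\C^r$.
\end{definition}

\begin{remark}\label{rem:full}
For a single form $P$ of degree $m$ this is the notion used in the introduction. Indeed, put $F=P^{-1}(1)$. The map $(x,w)\mapsto(x/w^e,w)$ identifies $U_{me}(P)$ with $F\times\C^*$. Since $F$ is affine of dimension $r-1$, we get $H_r(U_{me}(P))=H_{r-1}(F)$ for all $e\geq 1$. It remains to note that finite coverings, such as $U_{Mm}(P)\to U_M(P)$, are surjective on homology. For the same reason, if a product $P_1\cdots P_l$ is full, then so is the tuple $(P_1,\dots,P_l)$.
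\end{remark}

\begin{lemma}\label{lem:period}
Let $\mathbf P$ be a tuple of homogeneous polynomials on $\C^r$ of degrees $m_i\ge1$, and let $\Gamma$ be a cycle with nonzero class in $H_r(U_M(\mathbf P))$. Then there are a homogeneous polynomial $h$ and positive integers $j_i$ such that
$$\int_\Gamma h\,w^{-j}\,dx\neq0\qquad\text{and}\qquad M(\deg h+r)=\sum_i j_im_i ,$$
where $dx=dx_1\wedge\dots\wedge dx_r$.
\end{lemma}

\begin{proof}
The variety $U_M(\mathbf P)$ is smooth and affine of dimension $r$, and $dx$ has no zeros on it. Its coordinate ring is spanned by the functions $hw^{-j}$ with $h$ homogeneous. We may take all $j_i>0$, because $P_iw_i^{-M}=1$. By Grothendieck's algebraic de Rham theorem \cite{Grothendieck}, the forms $hw^{-j}dx$ span $H^r(U_M(\mathbf P))$. So one of them has nonzero integral over $\Gamma$.

For $s>0$ the map $(x,w_i)\mapsto(sx,s^{m_i/M}w_i)$ is isotopic to the identity. It multiplies our form by $s^{\deg h+r-\sum j_im_i/M}$, so this exponent is zero.
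\end{proof}

\begin{example}\label{ex:full}
The following forms are full.
\begin{enumerate}
\item Every form of degree at least $2$ with an isolated singularity \cite{Milnor}.
\item Every real form $P$ which is positive on $\R^r\setminus\{0\}$, $r\ge2$, whatever its complex singularities. Indeed, the closed form $dx/dP$ on $P^{-1}(1)$ restricts to a volume form on the sphere $P^{-1}(1)\cap\R^r$.
\item The generic determinant of size $q\ge2$. Its Milnor fibre $SL_q(\C)$ retracts onto $SU(q)$, a closed orientable manifold of dimension $q^2-1$ and Euler characteristic zero.
\item A sum of monomials of the same degree in disjoint sets of variables, each set having at least two elements, provided that every variable occurs. The Milnor fibre is homotopy equivalent to the join of the Milnor fibres of the monomials \cite{Oka}, and these are finite unions of tori. Its Euler characteristic is zero.
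\end{enumerate}
In contrast, the Milnor fibre of $x_1u^2+x_2uv+x_3v^2$ is an affine bundle over $\C^2\setminus\{0\}$. This cubic depends on all five variables, so the cone it defines is not essentially full.
\end{example}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:top}
\begin{enumerate}
\item Let $(f_t)$ be a topologically trivial family of germs on $(\C^n,0)$, and let $m=\min_t\ord f_t$. Suppose that for some $t_1\in D$ we have $\ord f_{t_1}=m$ and $\ini(f_{t_1})$ is full on $\C^n$. Then $\ord f_t=m$ for all $t\in D$.
\item Let $(f_t)$ be a family of polynomials on $\C^n$ which is topologically trivial at infinity, and let $m=\max_t\deg f_t$. Suppose that for some $t_1\in D$ we have $\deg f_{t_1}=m$ and $f_{t_1}^*$ is full on $\C^n$. Then $\deg f_t=m$ for all $t\in D$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1). Let $P_t$ be the homogeneous part of degree $m$ of $f_t$. Suppose that $P_{t_0}=0$ for some $t_0$. Then $P_t=(t-t_0)Q_t$, where $Q_t$ is homogeneous of degree $m$ and depends holomorphically on $t$. By Remark~\ref{rem:full} and Lemma~\ref{lem:period}, there are a smooth $n$-cycle $\Gamma$ in $U_m(P_{t_1})$ and a homogeneous polynomial $h$ such that
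$$\int_\Gamma h\,w^{-j}dz\ne0,\qquad j=\deg h+n .$$
For $k\ge0$ put $\omega_{k,t}=h\,Q_t^k\,w^{-j-km}\,dz$. These forms are invariant under the maps $(z,w)\mapsto(sz,sw)$.

Let $f_{s,t}(z)=s^{-m}f_t(sz)$ for $s>0$, and $f_{0,t}=P_t$. For $(s,t)$ close to $(0,t_1)$, the quotient $f_{s,t}/P_{t_1}$ is close to $1$ on the support of $\Gamma$. Multiplying $w$ by the principal $m$-th root of this quotient turns $\Gamma$ into a cycle $\Gamma_{s,t}$ in $U_m(f_{s,t})$. For $s>0$, its image $s\Gamma_{s,t}$ under $(z,w)\mapsto(sz,sw)$ is a cycle in $U_m(f_t)$, whose homology class does not depend on $s$. Letting $s$ tend to $0$, we obtain
\begin{equation}\label{eq:initial}
\int_{s\Gamma_{s,t}}\omega_{k,t}=\int_{\Gamma_{s,t}}\omega_{k,t}=\int_{\Gamma_{0,t}}\omega_{k,t}.
\end{equation}

Fix $s>0$ so small that $s\Gamma_{s,t_1}$ lies over the open set $\varphi_{t_1}(B)$. The maps $\varphi_t\circ\varphi_{t_1}^{-1}$ send the complement of $V(f_{t_1})$ into that of $V(f_t)$, and they depend continuously on $t$. Since $D$ is contractible, we may lift them to the covering $U_m(f)$ of $(\Omega\times D)\setminus V(f)$. This gives a continuous family of cycles $\Delta_t$ in $U_m(f_t)$, defined for \emph{all} $t\in D$, with $\Delta_{t_1}=s\Gamma_{s,t_1}$.

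Let $I_k(t)$ be the period of the closed form $\omega_{k,t}$ on the class of $\Delta_t$. Locally in $t$, this class is represented by a smooth cycle whose projection to $\C^n$ does not depend on $t$. Therefore $I_k$ is holomorphic on $D$.

For $t$ close to $t_1$ the cycles $\Delta_t$ and $s\Gamma_{s,t}$ are close to each other, hence homologous in $U_m(f_t)$. On $\Gamma_{0,t}$ we have $w^m=P_t=(t-t_0)Q_t$. So \eqref{eq:initial} gives
$$I_0(t)=(t-t_0)^kI_k(t)$$
near $t_1$, and then on the whole of $D$. As $k$ is arbitrary, $I_0$ vanishes identically. This contradicts $I_0(t_1)=\int_\Gamma hw^{-j}dz\neq0$.

The proof of (2) is the same, with $s$ tending to $\infty$ instead of $0$.
\end{proof}

The fullness hypothesis in (2) cannot be dropped, as the family $x+ty^2$ shows.

\subsection{Hypersurfaces which are bi-Lipschitz equivalent to cones}

If $C=C_0\times\C^k$ with $k>0$, the complement of $C$ has no homology in the top degree, and a homeomorphism need not respect the slices $C_0\times\{y\}$. We therefore integrate over the image of a cycle times $\C^k$, against a test function.

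\begin{theorem}\label{thm:cone}
Let $C=V(P_1\cdots P_l)\times\C^k\subset\C^r\times\C^k=\C^n$ be essentially full, with $\mathbf P=(P_1,\dots,P_l)$ as in the definition. Let $\Phi$ be a bi-Lipschitz homeomorphism of $\C^n$ such that $Y=\Phi(C)$ is an algebraic hypersurface. Then $\Lambda=\Phi(\{0\}\times\C^k)$ is an affine subspace. In affine coordinates $(x,y)\in\C^r\times\C^k$ with $\Lambda=\{x=0\}$, the hypersurface $Y$ is defined by a homogeneous polynomial in $x$ alone. In particular, the multiplicity of $Y$ at every point of $\Lambda$ equals $\deg Y$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:known}(1) there are irreducible polynomials $f_i$ with $V(f_i)=\Phi(V(P_i)\times\C^k)$. Put $\mathbf f=(f_1,\dots,f_l)$ and $d_i=\deg f_i$. Choose $M$ and a smooth cycle $\Gamma$ with nonzero class in $H_r(U_M(\mathbf P))$, and let $E=U_M(\mathbf P)\times\C^k$.

The first integral homology group of the complement of an affine hypersurface is free, with the meridians of the components as a basis. So $E\to\C^n\setminus C$ and $U_M(\mathbf f)\to\C^n\setminus Y$ are the connected coverings associated with $H_1(\,\cdot\,;\Z/M)$. Hence $\Phi$ lifts to a homeomorphism $\widetilde\Phi\colon E\to U_M(\mathbf f)$, which is locally Lipschitz.

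\medskip
\noindent{\bf Step 1: $\Lambda$ is an affine subspace.}
Consider the sheaf $R^r\pi_*\C_E$ on $\C^n$. By homogeneity, its stalk at a point $(0,y)$ is $H^r(U_M(\mathbf P))\ne0$. Near a point $(x,y)$ with, say, $x_1\neq0$, we have
$$P_i=x_1^{\deg P_i}P_i(1,x_2/x_1,\dots,x_r/x_1).$$
Over a small polydisc in the coordinates $x_1,x_2/x_1,\dots,x_r/x_1,y$, the space $E$ is therefore the product of a polydisc and a Stein manifold of dimension $r-1$. So the stalk there is zero.

It follows that $\Lambda$ is exactly the set of points at which $R^r\pi_*\C_{U_M(\mathbf f)}$ has a nonzero stalk. This sheaf is algebraically constructible \cite[Chapter 4]{Dimca} and $\Lambda$ is closed, so $\Lambda$ is algebraic. By Proposition~\ref{prop:known}(2) it is an affine subspace.

Choose coordinates $(x,y)$ in the target with $\Lambda=\{x=0\}$. Let $m_i\ge1$ be the largest integer such that $f_i\in(x_1,\dots,x_r)^{m_i}$. Then $m_i\le d_i$, and the theorem amounts to the equalities $m_i=d_i$.

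Put the origin at a general point of $\Lambda$. Then $Q_i=\ini(f_i)$ is a form of degree $m_i$ in $x$ alone. After a translation of the source along $\C^k$ we may assume that $\Phi(0)=0$. Let $L$ be a bi-Lipschitz constant for $\Phi$ in these coordinates.

\medskip
\noindent{\bf Step 2: choice of a form.}
For $s>0$ let $\sigma_s\colon E\to E$ multiply $x$ and $y$ by $s$, and $w_i$ by $s^{\deg P_i/M}$. Put
$$G_s=\widetilde\Phi\circ\sigma_s,\qquad \Phi_s(z)=s^{-1}\Phi(sz),\qquad W_{s,i}=s^{-m_i/M}\,w_i\circ G_s .$$
Then
\begin{equation}\label{eq:W}
W_{s,i}^M=s^{-m_i}f_i(s\,\Phi_s\circ\pi).
\end{equation}
By Lemma~\ref{lem:limit}, along some sequence $s_\nu\to0$ the maps $\Phi_s$ converge to a bi-Lipschitz homeomorphism $\Psi$ with $\Psi(C)=V(Q_1\cdots Q_l)\times\C^k$. Like every $\Phi_s$, it maps $\{0\}\times\C^k$ onto itself.

By \eqref{eq:W}, the functions $W_{s_\nu,i}^M$ converge locally uniformly to $Q_i\circ\Psi\circ\pi$, which has no zeros on $E$. Pass to a subsequence along which the $W_{s_\nu,i}$ converge at one point. Since $E$ is connected, they then converge locally uniformly to functions $W_i$. The map
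$$\widetilde\Psi=(\Psi\circ\pi,W)\colon E\to U_M(\mathbf Q)\times\C^k$$
covers $\Psi$. It is bijective on fibres, because each $G_s$ is and distinct $M$-th roots of a nonzero number stay distinct in the limit. Hence $\widetilde\Psi$ is a homeomorphism.

Write $\widetilde\Psi=(a,b)$, where $a$ takes values in $U_M(\mathbf Q)$ and $b$ in $\C^k$. The map $a(\cdot,0)\colon U_M(\mathbf P)\to U_M(\mathbf Q)$ is a homotopy equivalence, so it sends $\Gamma$ to a cycle $\Gamma'$ with nonzero class. By Lemma~\ref{lem:period} there are a homogeneous polynomial $h(x)$ and integers $j_i>0$ such that
\begin{equation}\label{eq:choice}
\int_{\Gamma'}h\,w^{-j}dx\neq0,\qquad M(\deg h+r)=\sum_ij_im_i .
\end{equation}

\medskip
\noindent{\bf Step 3: an integral which does not depend on the scale.}
Let $\eta$ be the Euclidean volume form of $\C^k$. For $\chi\in C_c^\infty(\C^k)$ consider on $U_M(\mathbf f)$ the form
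$$\theta_\chi=h(x)\,w^{-j}\,dx\wedge\chi(y)\,\eta .$$
(If $k=0$, omit $\chi$ and $\eta$ throughout.) It is closed, since it contains all the $dx_\alpha$, $dy_\beta$ and $d\bar y_\beta$, and its coefficient is holomorphic in $x$.

Suppose that a point of the support of $\Gamma\times\C^k$ lies over $(x',y')$, and that the $y$-coordinate of its image under $G_s$ has norm at most $\rho$. As $\Phi(0,sy')$ belongs to $\Lambda$, we have
\begin{equation}\label{eq:proper}
L^{-1}s\,\|y'\|\le\|\Phi(0,sy')\|\le\rho+Ls\,\|x'\|.
\end{equation}
Thus $G_s^*\theta_\chi$ has compact support on $\Gamma\times\C^k$, locally uniformly in $s$. By Stokes' theorem for Lipschitz chains, the integral
$$J(\chi)=\int_{\Gamma\times\C^k}G_s^*\theta_\chi$$
does not depend on $s$.

If $\chi=\partial\psi/\partial\bar y_\beta$ with $\psi\in C_c^\infty(\C^k)$, then $J(\chi)=0$. Indeed, $hw^{-j}$ is holomorphic, so up to a constant $\theta_\chi$ is the differential of
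$$\psi\,h\,w^{-j}\,dx\wedge dy\wedge\bigwedge_{\gamma\ne\beta}d\bar y_\gamma .$$

Fix a radial function $\chi$ with support in the unit ball and $\int\chi\,\eta=1$. Let $\chi_s(y)=s^{-2k}\chi(y/s)$. Since $\chi$ is radial,
$$s\,\frac{\partial\chi_s}{\partial s}=-2\sum_\beta\frac{\partial(\bar y_\beta\chi_s)}{\partial\bar y_\beta}.$$
Integrating in $s$, we see that $I=J(\chi_s)$ does not depend on $s$. We compute it with the map $G_s$ for the same $s$. The second relation in \eqref{eq:choice} gives
\begin{equation}\label{eq:I}
I=\int_{\Gamma\times\C^k}W_s^{-j}\,(\Phi_s\circ\pi)^*\big(h\,dx\wedge\chi\,\eta\big)\qquad\text{for all }s>0 .
\end{equation}
By \eqref{eq:proper} with $\rho=s$, the integrand is supported in a compact set which does not depend on $s$. As all the $\Phi_s$ are $L$-Lipschitz and fix $0$, the pulled back forms in \eqref{eq:I} are bounded independently of $s$.

\medskip
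\noindent{\bf Step 4: small scales.}
Let $s=s_\nu\to0$ in \eqref{eq:I}. When uniformly Lipschitz maps converge uniformly, the pull-backs of a form converge weakly. Hence
$$I=\int_{\Gamma\times\C^k}a^*(h\,w^{-j}dx)\wedge b^*(\chi\,\eta).$$
Define a homeomorphism $b_0$ of $\C^k$ by $\Psi(0,y')=(0,b_0(y'))$. The difference $b(p,y')-b_0(y')$ is bounded for $p$ in the support of $\Gamma$. So along the homotopy
$$(p,y')\mapsto\Big(a(p,\tau y'),\ b_0(y')+\tau\big(b(p,y')-b_0(y')\big)\Big),\qquad0\le\tau\le1,$$
the support of the integrand stays in a compact set, and the integral is constant. At $\tau=0$ we obtain
$$I=\deg(b_0)\int_{\Gamma'}h\,w^{-j}dx,\qquad \deg(b_0)=\pm1 .$$
By \eqref{eq:choice}, $I\neq0$.

\medskip
\noindent{\bf Step 5: large scales.}
The projection to $\C^n$ of the support of $\Gamma\times\C^k$ is at positive distance from $C$. Hence its image under $s\Phi_s$ is at distance at least $cs$ from $Y$, with $c>0$ independent of $s$. By Lemma~\ref{lem:dist} and \eqref{eq:W},
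$$|W_{s,i}|^M\ge c'\,s^{d_i-m_i}$$
on the support of $\Gamma\times\C^k$, for some $c'>0$. All the $j_i$ are positive and $d_i\ge m_i$ for all $i$. If $d_i>m_i$ for some $i$, the right-hand side of \eqref{eq:I} would tend to $0$ as $s\to\infty$, contradicting Step 4. Therefore $d_i=m_i$ and $f_i=Q_i$ for all $i$.
\end{proof}

\subsection{Bi-Lipschitz trivial families}

\begin{proposition}\label{prop:jump}
Let $(f_t)$ be a bi-Lipschitz trivial family of germs such that $\ord f_t$ is not constant near $t=0$. Then there are a non-homogeneous polynomial $g$ and a bi-Lipschitz homeomorphism $\Phi$ of $\C^n$ such that $\Phi(0)=0$ and $\Phi(V(\ini(f_0)))=V(g)$.
\end{proposition}

\begin{proof}
Let $d=\ord f_0$, and let $f_{t,i}$ be the homogeneous part of degree $i$ of $f_t$. For small $t\ne0$ we have $\ord f_t<d$. So the number
$$s_t=\max_{i<d}\|f_{t,i}\|^{1/(d-i)}$$
is positive, and it tends to $0$ with $t$.

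Consider $g_t(z)=s_t^{-d}f_t(s_tz)$. Its homogeneous parts of degree less than $d$ have norm at most $1$, and one of them has norm $1$. Its part of degree $d$ tends to $\ini(f_0)$. By the Cauchy estimates, the rest tends to $0$ locally uniformly. Hence, along a sequence $t\to0$, the functions $g_t$ converge to a non-homogeneous polynomial $g$. At the same time $s_t^{-d}f_0(s_tz)$ converges to $\ini(f_0)$. Now apply Lemma~\ref{lem:limit} to the maps $z\mapsto s_t^{-1}\varphi_t(s_tz)$.
\end{proof}

\begin{theorem}\label{thm:equiv}
Problem {\rm\~B($n$)} has a positive answer if and only if Problem {\rm B($n$)} does.
\end{theorem}

\begin{proof}
A polynomial whose zero set is a homogeneous hypersurface is homogeneous. So a positive answer to B($n$) gives one to \~B($n$), by Proposition~\ref{prop:jump}.

Conversely, let $\Phi(C)=V(g)$ be as in B($n$), with $\deg g=d$. Put $f_t(z)=t^dg(z/t)$, so that $f_0=g^*$. Lemma~\ref{lem:limit}, applied to $s^{-1}\Phi(s\,\cdot)$ as $s\to\infty$, gives a bi-Lipschitz homeomorphism $\Psi$ fixing $0$ with $\Psi(C)=V(g^*)$. The maps $\varphi_0=\mathrm{id}$ and
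$$\varphi_t(z)=t\,\Phi\big(\Psi^{-1}(z)/t\big),\qquad t\neq0,$$
show that $(f_t)$ is bi-Lipschitz trivial. If its order is constant, then $\ord g=d$, so $g$ is homogeneous.
\end{proof}

In the last statement we also include the two classes of cones that can be treated by earlier methods, since they may occur together in one tangent cone.

\begin{theorem}\label{thm:family}
Let $(f_t)$ be a bi-Lipschitz trivial family of germs on $(\C^n,0)$. Suppose that every irreducible component $X$ of the tangent cone $V(\ini(f_0))$ satisfies at least one of the following conditions:
\begin{enumerate}
\item $X$, or some union of components which contains $X$, is essentially full;
\item the Milnor fibre of $X$ has nonzero Euler characteristic, or $\dim\operatorname{Sing}X\le2$.
\end{enumerate}
Then $\ord f_t$ is constant near $t=0$. In particular, if the $f_t$ are reduced, the hypersurfaces $V(f_t)$ have the same multiplicity at $0$ for all small $t$.
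\end{theorem}

\begin{proof}
Suppose not, and take $g$ and $\Phi$ as in Proposition~\ref{prop:jump}. Some irreducible factor $q$ of $g$ is not homogeneous. By Proposition~\ref{prop:known}(1), $V(q)=\Phi(X)$ for a component $X$ of the tangent cone.

In case (1), let $C\supset X$ be an essentially full union of components. Then $\Phi(C)$ is a union of components of $V(g)$, so it is algebraic. By Theorem~\ref{thm:cone} it is a cone with vertex $\Phi(0)=0$. Hence so is its component $V(q)$, a contradiction.

In case (2), Lemma~\ref{lem:limit} shows that $V(\ini(q))$ and $V(q^*)$ are images of $X$ under bi-Lipschitz homeomorphisms of $\C^n$ fixing $0$. In particular they are irreducible. By \cite{Sampaio26}, under either assumption in (2), an irreducible homogeneous hypersurface which is the image of $X$ under a homeomorphism of $(\C^n,0)$ has the same degree as $X$. The forms $\ini(q)$ and $q^*$ are reduced, because relative multiplicities are bi-Lipschitz invariants, both at the origin \cite[Proposition 1.6]{FS16} and at infinity \cite[Theorem 3.1]{BFS}. Therefore $\ord q=\deg X=\deg q$, which is again a contradiction.
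\end{proof}

\end{document}
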